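\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Prewetting and Layer-by-Layer Wetting on van der Waals Substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density-functional calculations for Ar on CO$_2$ give prewetting with a
weak adsorption potential and layer-by-layer growth with a stronger one.
We prove both behaviors for the three-dimensional lattice gas, with no
mean-field or low-temperature approximation. An explicit condition on the
potential, which may be corrugated, implies complete wetting and keeps
every jump of the isotherm below one monolayer. The binding energies
reported for Ar on CO$_2$ meet it. For a nearest-neighbor fluid on a
smooth van der Waals substrate we show that, at every temperature below
the critical point, wetting is of first order, a prewetting line exists,
and thick films obey the Frenkel-Halsey-Hill law with its exact amplitude.
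For this fluid the usual heuristic wetting criterion is a necessary
condition.
\end{abstract}
\maketitle

First-order wetting and the prewetting jump that accompanies it were
predicted almost fifty years ago \cite{cahn,saam} and have since been
observed \cite{taborek}. Mean-field theory also describes how they depend
on the substrate. Strong substrates adsorb one layer at a time, while
prewetting belongs to substrates of intermediate strength \cite{pandit}.
For a short-ranged fluid on a van der Waals wall, the wetting transition
is expected to remain of first order up to the bulk critical temperature
$T_c$ \cite{evans}.

Argon on solid CO$_2$ illustrates both regimes. The model potential of
Ebner and Saam (ES) \cite{saam} produces prewetting, as accurate
simulations confirm \cite{errington}. Mistura, Ancilotto, Bruschi and
Toigo \cite{mistura} instead measured triple-point wetting and
Frenkel-Halsey-Hill (FHH) growth. With a more realistic potential, their
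density-functional isotherms at $85$ and $105$~K showed no prewetting.
That calculation treats the attraction in mean field, freezes the first
layer and averages the potential laterally.

Much less has been proved. Fr\"ohlich and Pfister \cite{fp} established a
wetting threshold for the semi-infinite Ising model, and Bissacot and
Maia \cite{maia} extended it to power-law walls. Neither work determines
the order of the transition. Layering has been proved at low temperature
\cite{basuev}. We know of no proof of a prewetting line for this lattice
gas, nor of its absence on strong substrates at all temperatures. We give
both here, beginning with the strong substrate.

The atoms occupy the sites $x$ of a three-dimensional Bravais lattice,
with $n_x=0,1$. Lattice planes are numbered by an integer $z$, the
substrate fills $z\le0$, and $e$ is a lattice vector leading from one
plane to the next. The energy on $z\ge1$ is
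\begin{equation}
{\cal H}=-\sum_{\{x,y\}}J(x-y)n_xn_y+\sum_x[V(x)-\mu]n_x .
\end{equation}
Here $J(x)=J(-x)\ge0$ and $\sum|x|J(x)<\infty$, which allows an $r^{-6}$
tail. The potential $V$ is laterally periodic and vanishes as
$z\to\infty$. We set $k_B=1$.

We use the following standard facts \cite{fv,lml}. Below $T_c$, liquid
and vapor coexist at $\mu_0=-\frac12\sum J$ with densities
$\rho_{l,v}=(1\pm m)/2$. For $\Delta=\mu_0-\mu>0$ the bulk state is
unique, with density $\rho_b<1/2$. Empty and filled boundary conditions
give the lowest and highest Gibbs states $\nu^-$ and $\nu^+$ of the
half-space. These are extremal and share the periodicity of $V$. By the
FKG inequality, their densities $\rho^\pm(x)$ increase when $V-\mu$ is
lowered or when sites are filled. As monotone limits, $\rho^-$ is lower
and $\rho^+$ upper semicontinuous in the parameters. For $\Delta>0$ both
tend to $\rho_b$ far from the wall. The jump of the isotherm is the
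difference in coverage between $\nu^+$ and $\nu^-$.

The same system is obtained by filling $z\le0$ with adsorbate and
replacing $V$ by the net potential
\begin{equation}
U(x)=V(x)+\sum_{z(y)\le0}J(x-y).
\end{equation}
We call the substrate strong if
\begin{equation}
U(x+e)>U(x)\quad\text{whenever } z(x)\ge1. \label{strong}
\end{equation}
For a smooth substrate this is the condition for layers to condense one
at a time at $T=0$ \cite{pandit}. Our first result is that thermal
fluctuations never spoil it.

(I) \emph{On a strong substrate, for every $T>0$ and $\Delta>0$,}
\begin{equation}
\rho^+(x+e)\le\rho^-(x). \label{inter}
\end{equation}
\emph{Every jump of the isotherm is smaller than one monolayer, and
wetting is complete at every $T<T_c$.}

We need a comparison between two laterally periodic net potentials
$U\le U'$ at the same $\mu$. Let $d(z)$ be the maximum of
$\rho^+_U-\rho^-_{U'}$ on layer $z$. Suppose that
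$H^{-1}\sum_{z\le H}d(z)\to0$, which is automatic for $\Delta>0$. Then
\begin{equation}
U(x)<U'(x)\ \Longrightarrow\ \rho^+_{U'}(x)\le\rho^-_U(x). \label{comp}
\end{equation}
To see this, let $O$ be the set of lateral periodic images of $x$, and
put $t=U'(x)-U(x)$ and $U''=U'-t1_O$. Both $\nu^-_{U''}$ and $\nu^+_{U'}$
lie between $\nu^-_{U'}$ and $\nu^+_U$. They therefore have coupled
samples $n,n'$ with $\langle|n_y-n'_y|\rangle\le2d(z(y))$. Use these as
boundary conditions for a box $\Lambda$ of height $H$. Since $\ln Z$ is
convex in the site fields, the sum over $\Lambda$ of the field difference
times the density difference is nonnegative. Averaging over $n,n'$ gives
\[
t|O\cap\Lambda|\,[\rho^+_{U'}(x)-\rho^-_{U''}(x)]
\le2\!\!\sum_{u\in\Lambda,\,y\notin\Lambda}\!\!J(u-y)\,d(z(y)),
\]
where $d=0$ in the substrate. Divide by the area and let the box widen.
The right side becomes at most a constant times $\sum_{k\ge1}W_kd(H+k)$,
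where $W_k=\sum_{z(y)\ge k}J(y)$ is summable. Its average over $H$ tends
to zero. Hence $\rho^+_{U'}(x)\le\rho^-_{U''}(x)\le\rho^-_U(x)$.

We now slide the film by one layer, in the spirit of the sliding method
for elliptic equations \cite{bn}. Filling layer 1 raises all densities.
What remains is a translate of the system with net potential
$U'(x)=U(x+e)$. Thus $\rho^+_U(x+e)\le\rho^+_{U'}(x)$, and
Eqs.~(\ref{strong}) and (\ref{comp}) give Eq.~(\ref{inter}). The sum
along a column then telescopes:
\begin{equation}
\sum_{k\ge0}[\rho^+(x+ke)-\rho^-(x+ke)]\le\rho^+(x)-\rho_b<1 .
\end{equation}

Complete wetting needs only $U<0$, which follows from
Eq.~(\ref{strong}). Suppose that $U\le-2\Delta$ up to layer $z_1$. Let
$U'$ equal $-2\Delta$, $-\Delta$ and $0$ below, on and above that layer.
On the whole lattice, $\mu-\mu_0-U'$ is odd under inversion through any
site $x$ of layer $z_1$. By particle-hole symmetry the highest state has
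density at least $1/2$ at $x$, and filling $z\le0$ can only raise it.
Equation~(\ref{comp}) gives $\rho^-_U(x)\ge1/2>\rho_v$. This covers every
layer as $\Delta\to0$, which proves (I).

To apply (I) to Ar on CO$_2$, we take an fcc lattice with the cubic cell
of the substrate, of side $5.6$~\AA. Its density of sites is within
$10\%$ of that of liquid Ar. Each (001) plane has two sites per cell, and
we identify those of the first plane with the two adsorption sites of
Ref.~\cite{mistura}, which bind by about $1000$~K. For a nearest-neighbor
attraction $\epsilon$, Eq.~(\ref{strong}) asks that the binding weaken
outward and that it drop by more than $4\epsilon$ from the first plane to
the second. The full Ar pair well depth gives $4\epsilon\approx570$~K, so
the second plane must bind by less than about $430$~K. The measured tail,
$19000$~K\,\AA$^3/z^3$, is below $300$~K beyond $4$~\AA. With these
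inputs prewetting is excluded at all temperatures, without freezing a
layer or averaging the corrugation. The ES well, about $330$~K deep,
fails the condition.

We turn to weaker substrates. From now on the lattice is simple cubic
with unit spacing and nearest-neighbor attraction $\epsilon$, and
$T<T_c$. The potential is smooth, like the ES one:
\begin{equation}
V=\lambda v(z),\quad v<0,\quad v(z)=-C_3z^{-3}+O(z^{-4}),
\end{equation}
with $C_3>0$. The FHH thickness is $\ell=(\lambda C_3/\Delta)^{1/3}$.
Fix any $0<\alpha<1$, and let $\bar\rho(z)$ be the mean density of the
$\lfloor\min(z,\ell)^{\alpha/20}\rfloor$ layers starting at $z$.

(II) \emph{Let $0<\delta\le m/5$ and let $\lambda$ range over a compact
subset of $(0,\infty)$. There are $z_0$ and $\Delta_0>0$ such that, for
$0\le\Delta\le\Delta_0$, each of $\nu^\pm$ is either thick or thin:}
\begin{equation}
\bar\rho\ge\rho_l-\delta\ \ \text{(thick)},\qquad
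\bar\rho\le\rho_v+\delta\ \ \text{(thin)},
\end{equation}
\emph{throughout $z_0\le z\le\ell-\ell^\alpha$. In both cases
$\bar\rho\le\rho_v+\delta$ for $z\ge\ell+\ell^\alpha$. At $\Delta=0$ the
first range is all $z\ge z_0$.}

(III) \emph{There is a $\lambda_w\in(0,\infty)$ such that, at $\Delta=0$,
$\nu^-$ is thin for $\lambda\le\lambda_w$ and thick for
$\lambda>\lambda_w$. The thickness thus jumps from a finite value to
infinity. For $\lambda>\lambda_w$ and small $\Delta>0$, every state is
thick and the film ends at $\ell+O(\ell^\alpha)$. For small
$\lambda-\lambda_w>0$, a thin and a thick film coexist at some
$\Delta_{pw}(\lambda)>0$. As $\lambda\downarrow\lambda_w$,
$\Delta_{pw}\to0$ and the jump, which is at least $[m-o(1)]\ell$ layers,
diverges.}

The main step is to show that a very weak field of one sign expels an
interface. In the variables $\sigma=2n-1$ the weight is
$\exp(b\sum\sigma\sigma+\sum h_z\sigma)$, with $b=\epsilon/4T$ and
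$h_z=-[\lambda v(z)+\Delta]/2T$. A block is a cube of side $L$. Its
height is that of its lowest layer, and $M$ denotes its mean spin. Fix an
integer $A\ge20$ and $0<\eta\le m/10$. Put $H=L^{10}$, take $z>H$, and
assume
\begin{equation}
L^{-A}\le|h_z|\le L^{-20},\quad
\max_{|j-z|\le H}|h_j-h_z|\le\eta|h_z| . \label{hyp}
\end{equation}
We claim that for large $L$, whatever the fields on the other layers, a
block at height $z$ satisfies
\begin{equation}
|\langle M\rangle|\ge m-4\eta\quad\text{in both }\nu^+\text{ and }\nu^- .
\label{gap}
\end{equation}
The proof takes seven steps and uses the further scales
\[
r=2L^5,\qquad w=L^9,\qquad R=L^{A+2}.
\]
Constants $c,C>0$ depend only on $b$, $A$ and $\eta$.

We use the random-cluster representation \cite{grimmett}, in which bonds
between equal spins are opened with probability $p=1-e^{-2b}$. At zero
field, in a box with some boundary spins fixed, the bonds have law
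$\phi(\cdot\,|D)$. Here $\phi$ is the random-cluster measure with the
fixed sites wired together, and $D$ is the event that no open path joins
opposite fixed spins. Each site also carries an independent fair coin. A
cluster without fixed spins takes the sign of the coin at its
lexicographically first site.

Two published estimates hold at every $T<T_c$, for large $k$ and any
bonds outside a cube of radius $2k$. First, with probability at least
$1-e^{-ck}$, the concentric cube of radius $k$ has a cluster that touches
all its faces and contains all its open paths of diameter $k$
\cite{pisztora}. Second, the law of the bonds in that cube is within
$e^{-ck}$, in total variation, of the infinite-volume law \cite{dgr}. The
infinite cluster of that law has density $m$.

(i) \emph{Good blocks.} Let $k=\lfloor\sqrt L\rfloor$, and call a site
large if its cluster has diameter at least $k$. A block $B$ is good if
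three conditions hold. All large sites of the concentric cube of side
$3L$ are joined within the concentric cube $B^*$ of side $5L$. The
fraction of large sites in $B$ is within $\eta$ of $m$. The other spins
of $B$ sum to at most $\eta L^3$ in modulus. A good block has
$|M|\ge m-2\eta$, with the sign of its large sites. Moreover,
\begin{equation}
\phi(B\text{ bad}\mid\text{everything outside }B^*)\le e^{-c\sqrt L}.
\label{bad}
\end{equation}
The first condition follows from the first estimate, applied around every
site. For the second, split $B$ into sublattices of spacing $5k$. Given
which other sites of its sublattice are large, a site is large with
probability $m+o(1)$. Azuma's inequality then bounds the failure
probability by $e^{-cL^{3/2}}$. Hoeffding's inequality gives the same
bound for the third condition, since small clusters have at most $k^3$
sites. By Eq.~(\ref{bad}), any $N$ disjoint blocks are all bad with
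probability at most $e^{-c\sqrt LN}$.

(ii) \emph{Decoupling.} Let an event $E$ depend on the bonds $\iota$ of a
rectangular box with sides at most $R$. Let $o,o'$ be two configurations
outside its $20L$-neighborhood. Then
\begin{equation}
\phi(E|o)\le4\phi(E|o'). \label{ratio}
\end{equation}
This is ratio weak mixing \cite{alexander,dgr}; we include the argument
because our boxes are flat. Let $\zeta$ be the bonds in the shell at
distances $6L$ to $13L$ from the box. By the second estimate and monotone
coupling, the law of $\zeta$ given $(\iota,o)$ varies by $o(1)$ in total
variation as $(\iota,o)$ varies. With probability $1-o(1)$ all blocks
along the middle of the shell are good, so at most one cluster of $\zeta$
crosses it. For such $\zeta$ the cluster count is a sum of an inner and
an outer term, so the joint probability has the form
$f(\iota,\zeta)g(\zeta,o)$. Hence
\[
\frac{\phi(\iota,o)\phi(\iota',o')}{\phi(\iota,o')\phi(\iota',o)}
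=\frac{\phi(\zeta|\iota,o')\phi(\zeta|\iota',o)}
{\phi(\zeta|\iota,o)\phi(\zeta|\iota',o')}.
\]
For some such $\zeta$ the four factors on the right agree within a factor
2, so the left side is at most 4. Summing over $\iota\in E$ and all
$\iota'$ gives Eq.~(\ref{ratio}).

(iii) \emph{No fingers.} Surround a block containing $x$ by $L^4$
concentric shells of blocks. They form a cube $Q$ of radius less than
$r$, which we take inside the window $|j-z|\le H$. A minus finger occurs
if all these blocks have $M>0$ and yet an open path of minus spins joins
$x$ to the outside of $Q$. Plus fingers are defined symmetrically. For
any spins outside $Q$, a finger has probability at most $e^{-L}$.

We prove this by cutting at a narrow section, a device from the theory of
the Wulff construction \cite{biv}. Removing the field in $Q$ changes
probabilities by at most a factor 2. Let $\cal C$ be the set of sites
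joined to fixed minus spins. On the finger event, every block that meets
$\cal C$ and has $B^*\subset Q$ is bad, because a good one would have
$M<0$. Let $N_s$ count the blocks meeting $\cal C$ up to shell $s$, so
that $s<N_s\le(2s+1)^3$. Some $s\in[L^4/2,L^4-10]$ satisfies
$N_{s+5}\le(1+L^{-3})N_s$, since otherwise $N_s$ would reach $e^{cL}$.

Fix $s$, the set $S$ of these $N=N_s$ blocks, and the set $S'$ of blocks
in shell $s+4$ that meet $\cal C$. There are at most $L^{CN}$ choices.
Close all bonds touching $S'$. There are at most $6N$ of them, so this
costs at most a factor $(1-p)^{-6N}$. Afterwards the blocks of $S$ are
still bad, $D$ still holds, and $\cal C$ avoids shell $s+4$. The last two
properties together depend only on bonds with an end beyond that shell.
By Eq.~(\ref{bad}), each choice therefore has $\phi$-probability at most
$e^{CN-c\sqrt LN}\phi(D)$. Dividing by $\phi(D)$ and summing over the
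choices and over $N\ge L^4/2$ gives the bound.

(iv) \emph{Flat cells.} A cell is a box of base $R\times R$ spanning the
layers $|j-z|\le H$. It is flat if any two of its blocks at equal height
differ in $M$ by at most $\eta$. A height $j$ with $|j-z|\le H-5L$ is
mixed if the central block there has $|M|<m-3\eta$. In this step and the
next we show that
\begin{equation}
P(\text{flat, and }z\text{ mixed}\mid\text{spins outside})\le e^{-L/2}.
\label{cell}
\end{equation}
By (iii) we may assume that the cell contains no finger.

In a flat cell all blocks at a mixed height are bad. If more than $6L^3$
heights are mixed, then $L^2$ of them are at least $6L$ apart, and these
carry $cR^2$ disjoint bad blocks. Removing the boundary bonds and the
field costs $e^{CR^2}$, and the heights can be chosen in at most
$(2H)^{L^2}$ ways. By Eq.~(\ref{bad}) this case has probability at most
$e^{-R^2}$, and we discard it.

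Every interval of $w$ heights now contains a run, by which we mean at
least $20r$ consecutive heights that are not mixed. Since $M$ changes by
at most $2/L$ per step, all blocks of a run have the same sign, and they
have $|M|\ge m/2$. Remove a lateral margin $r$ from the cell. Call a slab
of height $2r$ a screen if it lies in a run, at least $2r$ from its ends.
As there are no fingers, no open minus path crosses a plus screen, and no
open plus path crosses a minus screen.

By spin reversal we take $h_z>0$. Up to vertical reflection, one of two
patterns occurs:

(a) two runs of equal sign have a mixed height between them;

(b) there is a plus run in $[z-w,z]$, and a minus run starts in $[z,z+w]$
and extends to $z+H/2$.

Indeed, take a run within $w$ on each side of $z$. If (a) fails they have
opposite signs, and we place the minus run above. A mixed height between
that run and $z+H/2$ would be followed by a third run, which would give
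(a).

(v) \emph{Both patterns are improbable.} The positions involved can be
chosen in at most $L^C$ ways, so we fix them. Take a screen at the bottom
of the lower run and one at the top of the upper run. Let $\Lambda$ be
the box made of these screens and the region between them. Condition on
the spins outside $\Lambda$ and on its bottom and top planes. Delete the
bonds through its sides, at a cost $e^{CRH}$.

Let $G$ be the following event for the bonds of the two screens. In each
screen, no fixed spin of sign opposite to the run is joined to the inner
face of the screen or to a fixed spin of the other sign. Both patterns
imply $G$.

In case (a) the screens have the same sign, so $G\subset D$. The mixed
height carries $c(R/L)^2$ disjoint bad blocks away from the screens. At
zero field the pattern thus has probability at most
$\phi(\text{all bad}\,|G)\le\exp(-cR^2L^{-3/2})$. This outweighs the
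costs $e^{CRH}$ of the sides and $\exp(CR^2L^{-10})$ of the field.

In case (b) we move the interface. Choose a slab $I$ of height at most
$3w$, at least $r$ above the lower screen, that contains a further plus
screen and a minus screen. The pattern implies the event $X$ that no open
path crosses $I$. Let $X'$ be the same event for the translate $I'$ that
ends at distance $r$ below the upper screen. Then
\begin{equation}
\phi(X|G)\le e^{CRHL}\,\phi(X'|G). \label{move}
\end{equation}
To obtain this, weaken $X$ by ignoring a lateral margin of width $20L$.
Translate the weakened event, using Eq.~(\ref{ratio}) to compare each
position with a closed exterior. Finally close all bonds in the margin of
$I'$, each of which is closed with conditional probability at least
$1-p$.

The event $F=G\cap X'$ is contained in $D$. On $F$, no site between the
lower screen and $I'$ is joined to a fixed minus spin. At zero field the
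mean of $\sum_\Lambda\sigma$ given $F$ is therefore at least
$-o(|\Lambda|)$. On pattern (b), by contrast,
$\sum_\Lambda\sigma\le-[m/2-o(1)]|\Lambda|$. Now restore the field, and
bound the partition function from below by Jensen's inequality on $F$.
By Eqs.~(\ref{hyp}) and (\ref{move}), the pattern has probability at most
\[
\exp\{CRHL-[m/2-2\eta-o(1)]\,h_z|\Lambda|\}.
\]
Since $h_z|\Lambda|\ge cRHL^2$, Eq.~(\ref{cell}) follows.

(vi) \emph{Most cells are flat.} Consider a slab with periodic sides and
a frozen top layer, and regard each vertical column as one vector spin.
The fields and vertical bonds then belong to the single-spin measure.
Gaussian domination \cite{fss} holds for any such measure. It states
that, for real $g$ on the lateral bonds,
\begin{equation}
\Big\langle e^{\,b\sum g_{xy}(\sigma_x-\sigma_y)}\Big\rangle
\le e^{(b/2)\sum g_{xy}^2}. \label{gd}
\end{equation}
The infinite slab has a unique state for all but countably many $\mu$
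\cite{lml}. The states $\nu^\pm$ are monotone limits of such states, as
the top recedes and $\mu$ is approached from above or below. They
therefore obey Eq.~(\ref{gd}).

The electrical resistance between two sites of an $R\times R$ grid is at
most $C\ln R$. Average the corresponding unit currents over pairs of
sites and over $L$ layers. This writes the difference between two blocks
of a cell at equal height as $\sum g_{xy}(\sigma_x-\sigma_y)$, with $g$
supported in the cell and $\sum g^2\le C\ln R/L$. For $N$ disjoint cells,
add these expressions and apply the exponential Chebyshev inequality to
Eq.~(\ref{gd}). There are at most $L^{CN}$ choices of ordered pairs of
blocks. The probability that none of the $N$ cells is flat is thus at
most $e^{-cNL/\ln L}$.

(vii) \emph{Lateral order.} Center cells on a square grid of spacing
$\lfloor R/4\rfloor$. A cell fails if it is not flat or if $z$ is mixed
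in it. Among any $N$ cells, at least $N/36$ are mutually separated. If
these all fail, either half of them are not flat or half realize the
event in Eq.~(\ref{cell}). By (vi) and the Markov property, $N$ given
cells all fail with probability at most $e^{-N\sqrt L}$.

Give each cell the sign of its central block at height $z$. A cell that
does not fail has the same sign as its neighbors, because it contains
their central blocks. Two cells of opposite sign are thus separated by a
contour of failing cells. By the Peierls estimate this has probability
$o(1)$, uniformly in their distance. In an extremal state distant cells
become independent, so one sign has probability $1-o(1)$. Since also
$|M|\ge m-3\eta$ with probability $1-o(1)$, Eq.~(\ref{gap}) is proved.

We can now derive (II). Put $y=\min(z,\ell)$,
$L=\lfloor y^{\alpha/20}\rfloor$, $A=\lceil100/\alpha\rceil$ and
$\eta=\delta/2$. We have
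\[
h_z=\frac{\lambda C_3}{2T}(z^{-3}-\ell^{-3})+O(z^{-4}).
\]
In both ranges of (II), $|h_z|$ lies between constant multiples of
$y^{\alpha-4}$ and $y^{-3}$. It varies by $O(y^{\alpha/2-4})$ over the
window. Hence Eq.~(\ref{hyp}) holds for large $z_0$ and small $\Delta_0$,
and $\bar\rho(z)$ avoids the interval $(\rho_v+\delta,\rho_l-\delta)$.
Since $\bar\rho$ changes by $O(1/L)$ per layer, it stays on one side
throughout each range. In the outer range this is the vapor side, because
$\bar\rho\to\rho_b$.

For (III) we use the principle that a forbidden range of an order
parameter forces a jump \cite{ks}. A state is thick or thin according as
$\bar\rho(z_0)$ is above or below $1/2$. By semicontinuity, ``$\nu^-$ is
thick'' and ``$\nu^+$ is thin'' are open conditions on
$(\lambda,\Delta)$. Let $\lambda_w$ be the infimum of the $\lambda$ for
which $\nu^-$ is thick at $\Delta=0$. It is finite, because
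$\lambda|v(1)|>\epsilon$ makes $U<0$. It is positive by
Eq.~(\ref{crit}) below, whose proof does not use this paragraph or the
next. Openness shows that $\nu^-$ is thin at $(\lambda_w,0)$. It also
shows that for $\lambda>\lambda_w$ the state $\nu^-$, and hence every
state, is thick at small $\Delta$.

Now fix any $\Delta_1\in(0,\Delta_0)$. Lowering the potential by
$\Delta_1$ on one layer and using Eq.~(\ref{comp}) gives
$\rho^+(z;\Delta_1)\le\rho^-(z;0)$. Thus $\nu^+$ is thin at
$(\lambda_w,\Delta_1)$, and it stays thin for slightly larger $\lambda$.
For such $\lambda$, let $\Delta_{pw}\in(0,\Delta_1]$ be the supremum of
the $\Delta$ at which $\nu^-$ is thick. By the two openness properties,
$\nu^-$ is thin and $\nu^+$ is thick at $\Delta_{pw}$. Summing
$\rho^+-\rho^-$ over consecutive averaging intervals gives a jump of at
least $(m-2\delta)[\ell-O(\ell^\alpha)]$. Since $\delta$ and $\Delta_1$
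can be arbitrarily small, (III) follows.

Finally we examine the heuristic wetting criterion of Cheng \emph{et al.}
\cite{cheng}, which Ref.~\cite{mistura} uses to estimate the wetting
temperature. It equates the two sides of
\begin{equation}
(\rho_l-\rho_v)\,\lambda_w\sum_{z\ge1}|v(z)|\ \ge\ 2\gamma , \label{crit}
\end{equation}
where $\gamma$ is the liquid-vapor surface tension, which is positive
below $T_c$ \cite{lp}. We show that the inequality always holds.

Following Refs.~\cite{fp,maia}, consider $T\ln(Z^+/Z^-)$ per unit area at
$\Delta=0$, for a large box resting on the wall. The other faces are
filled in $Z^+$ and empty in $Z^-$. This quantity increases when the
potential is lowered. Replacing a bare hard wall by a wall of adsorbate
raises it, in the limit, by at least $2\gamma$ \cite{fp}. Our potential
lies below that of the adsorbate wall once $\lambda|v(1)|\ge\epsilon$.
Differentiation in $\lambda$ and dominated convergence then give
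\[
2\gamma\le\int_0^\infty\! d\lambda\sum_z|v(z)|\,
[\rho^+_\lambda(z)-\rho^-_\lambda(z)].
\]
For $\lambda_w<\lambda'<\lambda$, (II) shows that the averaged densities
of $\nu^-_{\lambda'}$ and $\nu^+_\lambda$ both tend to $\rho_l$, the
largest bulk density. Equation~(\ref{comp}) therefore applies and gives
$\rho^+_{\lambda'}\le\rho^-_\lambda$. Hence the integrand vanishes for
all but countably many $\lambda>\lambda_w$. Ding, Song and Sun
\cite{dss} proved that, in a ferromagnet with arbitrary site fields, the
difference between plus and minus boundary conditions at any site is
largest when the fields vanish. Thus $\rho^+-\rho^-\le\rho_l-\rho_v$, and
Eq.~(\ref{crit}) follows.

This also shows that the threshold in (I) is optimal among those
independent of temperature. For increasing $V$, Eq.~(\ref{strong}) reads
$V(2)-V(1)>\epsilon$. As $T\to0$, $2\gamma/(\rho_l-\rho_v)\to\epsilon$.
Given $\kappa<1$, choose $T$ low and $\sum_{z\ge2}|v(z)|$ small compared
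with $|v(1)|$. Equation~(\ref{crit}) then gives
$V(2)-V(1)>\kappa\epsilon$ at $\lambda_w$, while (III) gives arbitrarily
large jumps just above $\lambda_w$.

In conclusion, the change of growth mode with substrate strength found in
Ref.~\cite{mistura} is an exact property of the lattice gas at every
subcritical temperature. Prewetting necessarily occurs just above the
wetting threshold, and it is impossible once Eq.~(\ref{strong}) holds.
Result (I) allows corrugation and long-ranged fluid forces, whereas (II),
(III) and Eq.~(\ref{crit}) are proved for smooth substrates and
nearest-neighbor forces. The application to real argon rests on the
lattice description and on the published binding energies. Because the
model has no crystal phase, we do not prove that solid Ar fails to wet.
If the film below the triple point $T_t$ is assumed, as usual, to be
undercooled liquid with $\Delta\propto T_t-T$, then (III) gives the
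measured exponent $-1/3$.

\end{document}
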